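\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newcommand\X{\mathscr X}
\newcommand\Y{\mathscr Y}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\OO{\mathcal O}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[]{Linear stability does not imply Chow stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}\noindent
Mumford proved that a linearly stable projective curve is Chow stable. We show that this fails for \emph{smooth} varieties of every dimension $n\geq 2$, and we find the sharp bound on Chow weights that linear stability does give. For surfaces it fails even for the \emph{canonical} embedding. We also construct $n$-folds with very ample canonical bundle whose $m$-canonical embedding is Chow unstable for all $m<(n^2+3)/16$.
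\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset\PP^{v-1}$ be an irreducible, nondegenerate variety over $\C$, of dimension $n$ and degree $d$, and let $V$ be the $v$-dimensional space of linear forms. A subspace $V'\subset V$ defines a projection of $X$. When this is generically finite we write $d(V')$ for the degree of the image multiplied by the degree of the map.

Mumford \cite{mum} calls $X$ \emph{linearly stable} if
\begin{equation}\label{linear}
\frac{d(V')}{\dim V'-n}>\frac{d}{v-n}
\end{equation}
for all such $V'\neq V$, and \emph{linearly semistable} if the weak inequality holds. The right hand side is the \emph{reduced degree} of $X$.

The interest of this condition comes from \cite{mum} Theorem 4.12: a linearly (semi)stable \emph{curve} is Chow (semi)stable. Thus the Chow stability of curves of large degree follows from Riemann-Roch and Clifford's theorem, and so does that of canonical curves. By the method of Cornalba-Harris \cite{ch} and Bost \cite{bost} one then obtains slope inequalities for families.

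Linear stability is defined in all dimensions, but whether it implies Chow stability for $n\geq 2$ has, as far as we know, remained open. Barja and Stoppino \cite{bs} show that for families of curves it underlies the three standard proofs of the slope inequality. In higher dimensions they deduce from it only a weaker positivity result. Castorena and Hitching \cite{cas} have recently studied it for scrolls. The \emph{semi}stable half of Mumford's theorem has an obvious borderline exception: a rational normal scroll has the least possible reduced degree, so it is linearly semistable, while it can be Chow unstable (see \cite{mor}). But these scrolls give equality in \eqref{linear}, so they do not bear on the strict condition.\\

In this paper we answer the question, and we measure exactly how much of Mumford's theorem survives. To a basis of $V$ with integer weights $w_1\geq\dots\geq w_v\geq 0$, of average $\overline w$, one attaches the Chow weight $e(w)$ (the definition is given in section \ref{main_section}). The variety $X$ is Chow semistable precisely when
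\begin{equation}\label{chow}
e(w)\geq (n+1)\,d\,\overline w
\end{equation}
for all weighted bases. Otherwise we call it Chow unstable.

\begin{thm}\label{main} Let $n\geq 2$.
\begin{enumerate}
\item If $X$ is a linearly semistable $n$-fold then $e(w)\geq 2\,d\,\overline w$ for every weighted basis.
\item For every $\epsilon>0$ there is a smooth, projectively normal, linearly stable $n$-fold with a weighted basis such that $e(w)<(2+\epsilon)\,d\,\overline w$.
\end{enumerate}
In particular there are smooth, linearly stable, Chow unstable varieties of every dimension $n\geq 2$.
\end{thm}

So the best constant is $2$ in every dimension, and it agrees with the constant $n+1$ in \eqref{chow} only for curves. The varieties in (2) are relative hypersurfaces of large degree in an unbalanced scroll over $\PP^1$. We destabilise them by a fibrewise degeneration to a cone, the one used by Stoppa and Tenni \cite{st} to prove slope instability in the sense of Ross and Thomas \cite{rt}. The work lies in checking \eqref{linear} for all subspaces at once, including those in special position with respect to $X$.\\

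One might hope that canonical embeddings behave better, as they do for curves. The last section shows that they do not.

\begin{thm}\label{surface} For every $k\geq 3$ there is a smooth surface with very ample canonical bundle, $p_g=8k-3$ and $K^2=24k-16$, whose canonical embedding is linearly stable and Chow unstable.
\end{thm}

Now let $f\colon\X\to B$ be a fibration of a smooth projective $(n+1)$-fold over a curve, with general fibre $X$ and very ample relative canonical bundle $K_f$. If the $m$-canonical embedding of $X$ is Chow semistable, then Bost's theorem (\cite{bost} Theorem 3.3, see also \cite{ch}, \cite{bs}) gives
\begin{equation}\label{slope}
\frac{\deg f_*\OO(mK_f)}{h^0(X,mK_X)}\leq \frac{m\,K_f^{n+1}}{(n+1)\,K_X^n}.
\end{equation}
For $m=n=1$ this is the slope inequality of Cornalba-Harris and Xiao \cite{xiao}. Barja and Stoppino conjectured the case $m=1$ in all dimensions. Hu and Zhang \cite{hz} disproved their conjecture by means of double covers, on whose fibres the canonical map is not birational. Weaker inequalities that do hold are proved in \cite{hz} and by Codogni, Tasin and Viviani \cite{ctv}. We show that very ampleness does not restore \eqref{slope}, and that no fixed $m$ does either.

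\begin{thm}\label{pluri} For every $n\geq 2$ there is a fibration $f\colon\X\to\PP^1$, with $\X$ smooth of dimension $n+1$ and $K_f$ very ample, for which \eqref{slope} fails for $m=1$ and for all positive integers
\[m<\frac{n^2+3}{16}.\]
For these $m$ the $m$-canonical embedding of the general fibre is Chow unstable. When $n=2$ its canonical embedding is linearly stable.
\end{thm}

By the theorems of Gieseker \cite{gie} for surfaces and Donaldson \cite{don} in general, these fibres become Chow stable for $m\gg 1$. Theorem \ref{pluri} says that an effective form of this fact, with a bound depending only on $n$, needs $m$ at least quadratic in $n$. (Compare \cite{dly}, where on a spherical variety no single exponent works for all K-polystable polarisations.) We do not know whether quadratic growth is optimal.\\

\noindent\textbf{Notation.} Line bundles are written additively and pullbacks are omitted. $\PP(E)$ is the bundle of rank one \emph{quotients} of $E$, and $H$ is the hyperplane or tautological class. The \emph{moving part} of a linear system is the base point free class that it defines on a resolution of its base locus. We write $D\geq D'$ if $D-D'$ is linearly equivalent to an effective divisor.

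\section{Main result}\label{main_section}
We begin with the numerical criterion for Chow stability. Let $\tau$ be an affine coordinate on $\PP^1$ and let $G$ be the class of a fibre of $X\times\PP^1\to\PP^1$.

\begin{defn} Let $y_1,\dots,y_v$ be a basis of $V$ with integer weights $w_1\geq\dots\geq w_v\geq 0$. Let $P$ be the moving part of the linear system on $X\times\PP^1$ spanned by the $\tau^ly_i$ with $0\leq l\leq w_i$. The Chow weight is $e(w)=P^{n+1}$.
\end{defn}

\begin{thm}[\cite{mum} Theorem 2.9] $X$ is Chow semistable if and only if \eqref{chow} holds for all weighted bases.
\end{thm}

Mumford states this in terms of the weights $w_1-w_i$ and the multiplicity of the ideal generated by the $\tau^{w_i-w_1}y_i$ along $\tau=\infty$. That multiplicity is $(n+1)dw_1-e(w)$, so the two statements agree.

We will need the exact value of $e(w)$ in one case, a degeneration to the normal cone as in \cite{rt}.

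\begin{lem}\label{cone} Suppose that $X$ is smooth and that the base scheme of $V'\subset V$ on $X$ is a divisor $Z$. Put $M=H-Z$. Give weight $1$ to a basis of $V'$ and weight $0$ to a basis of a complement. Then
\[e(w)=\sum_{j=0}^n M^jH^{n-j}.\]
\end{lem}
\begin{proof} We have a subsystem of $|H+G|$ whose base scheme is the complete intersection $Z\times\{\infty\}$. Its ideal $\mathscr I$ has the Koszul resolution
\[0\to\OO(M)\to\OO(M+G)\oplus\OO(H)\to\mathscr I(H+G)\to 0.\]
So the blowup of $\mathscr I$ is a divisor of class $\xi-M$ in $\PP(\OO(M+G)\oplus\OO(H))$, where $\xi$ is the tautological class, and $P$ is the restriction of $\xi$. Pushing $\xi^{n+1}(\xi-M)$ forward to $X\times\PP^1$ gives
\[e(w)=\sum_{j=0}^{n+1}(M+G)^jH^{n+1-j}-M\sum_{j=0}^{n}(M+G)^jH^{n-j}.\]
Only the terms linear in $G$ survive, and the coefficient of $GM^jH^{n-j}$ is $(j+1)-j=1$.
\end{proof}

We now prove part (1) of Theorem \ref{main}. Assume that $X$ is linearly semistable and write $\rho=d/(v-n)$ and $p=v-n+1$. Fix a weighted basis. Let $M_i$ be the moving part of $V_i=\langle y_1,\dots,y_i\rangle$ and put $\delta_i=M_iH^{n-1}$, so that $0=\delta_1\leq\dots\leq\delta_v=d$.

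\begin{lem}\label{degrees} We have $\delta_i\geq\rho(i-1)$ for $i\leq p$, and $\delta_i=d$ for $i\geq p$.
\end{lem}
\begin{proof} Let $2\leq i\leq p$. Then $M_i\neq 0$, so $\delta_i>0$. Choose general $h_1,\dots,h_{n-1}\in V$ and put $V'=V_i\oplus\langle h_1,\dots,h_{n-1}\rangle$. A general $n$-dimensional subspace of $V'$ is spanned by $y$ and the $h_j+u_j$, with $y,u_1,\dots,u_{n-1}$ general in $V_i$. The $h_j+u_j$ are again general elements of $V$, so they cut out a general curve section $C$ of $X$. The base loci of $V'$ and $V_i$ agree on $C$, and $y$ has $\delta_i$ zeros on $C$ away from this locus. Hence $V'$ gives a generically finite projection with $d(V')=\delta_i$. Since $\dim V'-n=i-1$, linear semistability gives the first claim. For $i=p$ it says $\delta_p\geq d$, which gives the second.
\end{proof}

Adding $1$ to all the weights adds $(n+1)d$ to $e(w)$ and $2d$ to $2d\,\overline w$. So we may assume $w_v=0$. We estimate $e(w)$ by Xiao's method \cite{xiao}. Let $U_i$ be the span of the $\tau^ly_j$ with $j\leq i$ and $0\leq l\leq w_j-w_i$, and let $P_i$ be its moving part, taken on a common resolution of $X\times\PP^1$. These classes are nef, and
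\[P_1=0,\qquad P_v=P,\qquad P_iGH^{n-1}=\delta_i.\]
For $i<j$ the space $U_j$ contains $U_i\cdot\langle 1,\tau,\dots,\tau^{w_i-w_j}\rangle$, so $P_j\geq P_i+(w_i-w_j)G$. Using this twice,
\begin{align*}
P_j^2H^{n-1}&\geq P_jP_iH^{n-1}+(w_i-w_j)\delta_j\\
&\geq P_i^2H^{n-1}+(w_i-w_j)(\delta_i+\delta_j).
\end{align*}
Also $V\subset U_v$, so $P\geq H$ and $e(w)=P^{n+1}\geq P^2H^{n-1}$. Sum the displayed inequality first along the chain $1,2,\dots,v$ and then along the chain $1,p,v$. With $c_i=w_i-w_{i+1}\geq 0$, Lemma \ref{degrees} gives
\begin{align*}
e(w)&\geq\sum_{i<p}\rho(2i-1)c_i+\sum_{p\leq i<v}2d\,c_i,\\
e(w)&\geq\sum_{i<p}d\,c_i+\sum_{p\leq i<v}2d\,c_i.
\end{align*}
Multiply the first line by $(v-n)/v$ and the second by $n/v$, and add. The coefficient of $c_i$ becomes $d(2i-1+n)/v$ for $i<p$ and $2d$ for $i\geq p$. Both are at least $2di/v$. As $\sum_i ic_i=\sum_i w_i$, we get $e(w)\geq 2d\,\overline w$. This is part (1).\\

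For part (2) let
\[Y=\PP(\OO(a_0)\oplus\dots\oplus\OO(a_n))\to\PP^1,\qquad a_i\geq 1,\]
with fibre class $F$ and fibre coordinates $x_i\in H^0(Y,H-a_iF)$. Put $D=\sum a_i$. The space $V=H^0(Y,H)$ has dimension $v=D+n+1$ and embeds $Y$ as a scroll of dimension $n+1$ and degree $D$. We have
\begin{equation}\label{canonical}
K_Y=-(n+1)H+(D-2)F.
\end{equation}
Let $X\in|bH|$ be smooth, with $b\geq 2$. Then $X$ is nondegenerate of degree $d=bD$. It is projectively normal, being a smooth hypersurface section of the arithmetically Cohen-Macaulay variety $Y$. Its reduced degree is $bD/(D+1)$.

\begin{prop}\label{stable} If $b>(D+1)(D+n-2)$ then every smooth $X\in|bH|$ is linearly stable.
\end{prop}
\begin{proof} Let $V'\neq V$ give a generically finite projection of $X$, and put $s=\dim V'-n$, so $1\leq s\leq D$. We resolve the base locus of $V'$ on the \emph{scroll}, by a birational morphism $\widetilde Y\to Y$ with $\widetilde Y$ smooth. Let $M$ be the moving part and $\widetilde X$ the strict transform of $X$. Then $d(V')=\widetilde XM^n$. We compare this with $\gamma=HM^n$, which does not depend on $X$.

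We claim that
\begin{equation}\label{gamma}
s\leq\gamma\leq D.
\end{equation}
Since $H\geq M$ and both are nef, $M^{n+1}\leq\gamma\leq H^{n+1}=D$. The image $W$ of $\widetilde Y$ is nondegenerate in $\PP^{s+n-1}$ and has dimension $n$ or $n+1$. In the first case $\deg W\geq s$. The class $M^n$ is then represented by $\deg W$ general fibres of $\widetilde Y\to W$, each of positive $H$-degree, so $\gamma\geq s$. In the second case $M^{n+1}\geq\deg W\geq s-1$ and $M^{n+1}>0$, so we are done unless $\gamma=M^{n+1}$. If so, the inequality $\gamma^{n+1}\geq H^{n+1}(M^{n+1})^n$ of Khovanskii and Teissier (\cite{laz} Theorem 1.6.1) gives $\gamma\geq D\geq s$. This proves \eqref{gamma}.

Next we bound the degree lost where $X$ meets the base locus. As $X$ is a smooth divisor in a smooth variety, the pair $(Y,X)$ is canonical (\cite{km} Corollary 2.31). This means $K_{\widetilde Y}+\widetilde X\geq K_Y+X$, so by \eqref{canonical}
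\[d(V')\geq(bH+K_Y-K_{\widetilde Y})M^n\geq(b-n-1)\gamma-K_{\widetilde Y}M^n.\]
Let $\Gamma\subset\widetilde Y$ be the intersection of $n$ general members of the moving system. It is a smooth, possibly disconnected curve with no component in the exceptional locus. Its components therefore map birationally to curves in $\PP^{v-1}$, of degrees $\gamma_j$ with $\sum\gamma_j=\gamma$. A curve of degree $\gamma_j$ has geometric genus at most $(\gamma_j-1)(\gamma_j-2)/2$. Adjunction and \eqref{gamma} now give
\[K_{\widetilde Y}M^n\leq(K_{\widetilde Y}+nM)M^n=\deg K_\Gamma\leq\sum_j\gamma_j(\gamma_j-3)\leq(D-3)\gamma.\]
Hence $d(V')\geq(b-(D+n-2))\gamma$. Using \eqref{gamma} once more and the hypothesis on $b$,
\[\frac{d(V')}{s}\geq b-(D+n-2)>\frac{bD}{D+1}.\qedhere\]
\end{proof}

It remains to destabilise $X$. Take $a_0=a$ and $a_1=\dots=a_n=1$, so $D=a+n$ and $v=a+2n+1$. The subspace $V'=x_0\cdot H^0(\PP^1,\OO(a))$ has dimension $a+1$. Its base scheme on $X$ is the divisor $X\cap\{x_0=0\}$, and its moving part is $aF$. The weights of Lemma \ref{cone} degenerate each fibre of $X\to\PP^1$ to the cone over its intersection with $\{x_0=0\}$, as in \cite{st}. Since $F^2=0$ the lemma gives $e(w)=bD+ab$, and so
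\[\frac{e(w)}{d\,\overline w}=\frac{(2a+n)(a+2n+1)}{(a+n)(a+1)}.\]
This is independent of $b$ and tends to $2$ as $a\to\infty$. Choosing first $a$ large and then $b$ as in Proposition \ref{stable}, we obtain part (2), and Theorem \ref{main} is proved.

For $a=5$ the ratio is already less than $n+1$ for all $n\geq 2$. For instance, every smooth section of the scroll of type $(5,1,1)$ in $\PP^9$ by a hypersurface of degree at least $57$ is linearly stable and Chow unstable.

\section{Canonical examples}
Here we prove Theorems \ref{surface} and \ref{pluri}. Adjunction now fixes the degree of the hypersurface, so Proposition \ref{stable} is not available. For surfaces we replace it by a refinement of the classical proof of Castelnuovo's inequality $K^2\geq 3p_g-7$. (For the surfaces on this line, and their description as divisors in scrolls, see \cite{har} and \cite{ak}.)

\begin{lem}\label{castelnuovo} Let $X$ be a smooth surface with $K_X$ very ample and $K_X^2=3p_g-7$. Then its canonical embedding is linearly stable.
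\end{lem}
\begin{proof} The reduced degree is $(3p_g-7)/(p_g-2)<3$. So it suffices to show $d(V')\geq 3s$, where $s=\dim V'-2$, for every proper subspace $V'\subset H^0(K_X)$ which maps $X$ onto a surface $W$. Since $\deg W\geq s$, this holds if the map has degree at least $3$.

Suppose that the degree is $2$. The covering involution cannot act as $-1$ on all of $H^0(K_X)$, because the canonical map is an embedding. So a resolution of $W$ carries a nonzero holomorphic $2$-form. By adjunction the hyperplane class is then special on a general hyperplane section of this resolution, where it has at least $s+1$ independent sections. Clifford's theorem gives $\deg W\geq 2s$, so $d(V')\geq 4s$.

Suppose finally that the map is birational; then $s\geq 2$, as $X$ is not rational. On a resolution $\widetilde X$ write $K_X=M+Z$, with $M$ the moving part and $Z$ effective. If $MZ=0$ then $K_XM=M^2$, and the Hodge index theorem gives $M^2\geq K_X^2=3p_g-7\geq 3s$. So assume $MZ>0$. A general member $C$ of the moving system is smooth and irreducible, and it maps birationally to a nondegenerate curve of degree $M^2$ in $\PP^s$. The class
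\[K_C-2M|_C=(Z+K_{\widetilde X/X})|_C\]
is effective and nonzero. In particular $M|_C$ is special. Hence $C$ is not hyperelliptic, and $M^2\geq 2s$. By the general position theorem (\cite{acgh} Chapter III) a general hyperplane section of the image of $C$ imposes at least $2s-1$ conditions on quadrics. Therefore
\[h^0(C,2M)\geq h^0(C,M)+2s-1\geq 3s.\]
Now $2M|_C$ is special, neither trivial nor canonical, on a non-hyperelliptic curve. So Clifford's inequality is strict: $2M^2>2(3s-1)$. Thus $d(V')=M^2\geq 3s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}] Let $Y$ be the scroll with
\[(a_0,a_1,a_2)=(5k-2,\,2k-2,\,k-2),\]
so $D=8k-6$. Choose a binary form $c$ of degree $12k$ with simple roots and define $X\in|4H-(D-2)F|$ by
\begin{equation}\label{quartic}
c\,x_0^4+x_1^4+x_0x_2^3=0.
\end{equation}
At a point of $X$ with $x_0=0$ we have $x_1=0$, and the derivative in $x_0$ is $x_2^3\neq 0$. A singular point with $x_0\neq 0$ would have $x_1=x_2=0$ and would lie over a multiple root of $c$. So $X$ is smooth. It is connected since its fibres are plane curves.

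By \eqref{canonical} we have $K_X=H|_X$. As $H^0(K_Y)=H^1(K_Y)=0$, restriction identifies $H^0(Y,H)$ with $H^0(K_X)$. Hence $K_X$ is very ample, with
\[v=p_g=D+3=8k-3,\qquad d=K_X^2=3D+2=24k-16.\]
So $K_X^2=3p_g-7$, and $X$ is linearly stable by Lemma \ref{castelnuovo}.

Apply Lemma \ref{cone} to $V'=x_0\cdot H^0(\PP^1,\OO(a_0))$. This gives $\sum w_i=5k-1$ and $e(w)=d+4a_0=44k-24$. Therefore
\begin{align*}
v\,\big(3d\,\overline w-e(w)\big)&=3(24k-16)(5k-1)-(8k-3)(44k-24)\\
&=8k^2+12k-24>0,
\end{align*}
and \eqref{chow} fails.
\end{proof}

The first of these surfaces has degree $56$ in $\PP^{20}$.\\

To prove Theorem \ref{pluri} we let the scroll vary over a second line. Let $F$ and $G$ be the fibre classes of the first and second projections of $\PP^1\times\PP^1$. For positive integers $\alpha_i,\beta_i$ put
\[\Y=\PP\Big(\bigoplus_{i=0}^{l}\OO(\alpha_iF+\beta_iG)\Big),\]
and regard it as a family of scrolls over the second factor. The class $H$ is very ample. With $\alpha=\sum\alpha_i$, $\beta=\sum\beta_i$ and $\sigma=\sum\alpha_i\beta_i$ we have
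\begin{equation}\label{numbers}
\begin{gathered}
H^{l}FG=1,\quad H^{l+1}G=\alpha,\quad H^{l+1}F=\beta,\quad H^{l+2}=\alpha\beta+\sigma,\\
K_{\Y/\PP^1}=-(l+1)H+(\alpha-2)F+\beta G.
\end{gathered}
\end{equation}
It is enough to violate \eqref{slope}, since Chow instability of the general fibre then follows from Bost's theorem. Throughout, $k\geq 3$.

First let $n=2$ or $3$. Take $l=n$ and let $\X\subset\Y$ be a smooth divisor of class $H-K_{\Y/\PP^1}$, so that $K_f=H$. The canonical bundle of a fibre of $\Y$ has no $H^0$ or $H^1$, so $f_*\OO(K_f)=\bigoplus\OO(\beta_i)^{\oplus(\alpha_i+1)}$. From \eqref{numbers},
\begin{gather*}
p_g(X)=\alpha+n+1,\qquad \deg f_*\OO(K_f)=\sigma+\beta,\\
K_X^n=(n+1)\alpha+2,\qquad K_f^{n+1}=n\alpha\beta+2\beta+(n+2)\sigma.
\end{gather*}
We need the number
\[\Delta=(n+1)K_X^n\deg f_*\OO(K_f)-p_g(X)K_f^{n+1}\]
to be positive. We take $\alpha_i=k\beta_i-2$.

For $n=2$ let $(\beta_i)=(5,2,1)$ and define $\X$ by \eqref{quartic}, where $c$ is now the equation of a smooth curve of class $12(kF+G)$. The same check as before shows that $\X$ is smooth. Its general fibre is a surface of Theorem \ref{surface}, hence linearly stable, and
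\[\Delta=3(24k-16)(30k-8)-(8k-3)(248k-144)=176k^2-120k-48>0.\]
For $n=3$ let $(\beta_i)=(2,1,1,1)$ and define $\X$ by $c\,x_0^5+x_1^5+x_2^5+x_3^5=0$, where $c$ is the equation of a smooth curve of class $5(kF+G)$. Again $\X$ is smooth, and
\[\Delta=4(20k-30)(7k-5)-(5k-4)(110k-160)=10k^2-40>0.\]

Now let $n\geq 4$. Take $l=1$, $(\beta_0,\beta_1)=(2,1)$ and $\alpha_i=k\beta_i-2$. The class
\[A=H-K_{\Y/\PP^1}=3\big(H-(k-2)F-G\big)\]
is base point free and big on the fibres of $\Y$. Put $r=n-1$, let $h$ be the hyperplane class of $\PP^r$, and let
\[\X\subset\Y\times\PP^r\]
be a general member of $|A+(r+2)h|$. By Bertini's theorem $\X$ and its general fibre $X$ are smooth and connected. By adjunction $K_f=H+h$, which is very ample. We compute both sides of \eqref{slope} as $k\to\infty$ with $m$ fixed.

From \eqref{numbers},
\[H^3=14k-18,\quad H^2G=3k-4,\quad H^2A=24k-24,\quad HAG=6k-6.\]
Expanding the powers of $H+h$ gives
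\begin{align*}
K_f^{n+1}&=\binom{r+2}{2}H^2A+(r+2)\binom{r+2}{3}H^3,\\
K_X^n&=(r+1)HAG+(r+2)\binom{r+1}{2}H^2G.
\end{align*}
Since $r(r+2)=n^2-1$, the right hand side of \eqref{slope} is
\begin{equation}\label{right}
m\,\frac{3H^2A+(n^2-1)H^3}{6HAG+3(n^2-1)H^2G}\longrightarrow\frac{14m}{9}+\frac{16m}{9(n^2+3)}.
\end{equation}

For the left hand side let $E$ and $E'$ be the direct images on $\PP^1$ of the line bundles $m(H+h)$ and $m(H+h)-\X$ on $\Y\times\PP^r$. Put $N_j=(m+j)k-2m+1$. Sorting sections by the exponent $j$ of $x_0$ we find
\[E=\bigoplus_{j=0}^{m}\OO(m+j)^{\oplus N_j\binom{m+r}{r}},\qquad E'=\bigoplus_{j=0}^{m-3}\OO(m+j)^{\oplus N_j\binom{m-2}{r}},\]
with $E'=0$ if $m<r+2$. On a fibre of $\Y\times\PP^r$, the bundle $m(H+h)-\X$ is the canonical bundle plus $(m-1)(H+h)$. Its $H^1$ vanishes, by Kodaira's theorem if $m\geq 2$ and by the rationality of the fibre if $m=1$. So $E/E'$ is a subsheaf of $f_*\OO(mK_f)$ of full rank.

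Write $\mu$ for degree divided by rank. If $E'\neq 0$ then $\mu(E')<\mu(E)$, because $\mu(E')$ is the same weighted average with its three largest terms removed. In either case $\mu(E/E')\geq\mu(E)$. Hence the left hand side of \eqref{slope} is at least
\begin{equation}\label{left}
\mu(E)\longrightarrow\frac{\sum_{j=0}^m(m+j)^2}{\sum_{j=0}^m(m+j)}=\frac{14m}{9}+\frac19.
\end{equation}
The limit \eqref{left} exceeds the limit \eqref{right} exactly when $16m<n^2+3$. There are finitely many such $m$, and $m=1$ is among them. So one sufficiently large $k$ works for all of them, which proves Theorem \ref{pluri}.

\end{document}
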